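\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}

\newcommand{\R}{{\mathord{\mathbb R}}}
\newcommand{\id}{\,{\rm d}}
\newcommand{\cE}{{\mathord{\mathcal E}}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{An Elementary Proof of the Foldy and Dyson Upper Bounds for
  Charged Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Solovej's sharp upper bounds on the ground
  state energies of the one- and two-component charged Bose gases.
  Together with the lower bounds of Lieb and Solovej, they yield the
  formulas of Foldy and Dyson. One trial state, with exactly $N$
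  particles, serves for both gases. It consists of a condensate and
  rescaled copies of a fixed finite system of pair excitations, placed
  in disjoint cubes. Its energy is estimated with Riemann sums and the
  Cauchy--Schwarz and Poincar\'e inequalities.
\end{abstract}

\section{Introduction and main results}

Bogolubov's pairing theory \cite{BO} led to two predictions for charged
bosons. Foldy \cite{Foldy} computed in 1961 the energy of a dense gas in
a neutralizing background. Dyson \cite{Dyson} showed in 1967 that $N$
bosons with charges of both signs can have a negative energy of order
$N^{7/5}$, and he conjectured the sharp constant. Conlon, Lieb and Yau
\cite{CLY} proved lower bounds of the right order for both problems, and
Lieb and Solovej \cite{LS,LS2} proved lower bounds with the sharp
constants. The matching upper bounds are the main results of Solovej's
paper \cite{S}. Our purpose is to give a simpler proof of these upper
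bounds.

For a real, bounded function $f$ of compact support write
$$
D(f)=\iint\frac{f(x)f(y)}{|x-y|}\id x\id y .
$$
The one-component gas consists of $N$ bosons in $\Lambda=[0,L]^3$, with
Dirichlet boundary conditions and Hamiltonian
$$
H^{(1)}_N=\sum_{i=1}^N\Bigl(-\tfrac12\Delta_i
-\rho\int_\Lambda\frac{\id y}{|x_i-y|}\Bigr)
+\sum_{i<j}\frac1{|x_i-x_j|}+\tfrac12D(\rho\one_\Lambda).
$$
Let $E^{(1)}(N)$ be its ground state energy, and let $e(\rho)$ be the
limit of $E^{(1)}(N)/L^3$ as $N=\rho L^3\to\infty$ at fixed $\rho$. This
limit exists by \cite{LN}.

\begin{thm}[Foldy's formula]\label{thm:foldy}
  We have $\lim_{\rho\to\infty}\rho^{-5/4}e(\rho)=-I_0$,
  where\footnote{In closed form
  $I_0=2^{3/2}\Gamma(3/4)/(5\pi^{1/4}\Gamma(5/4))\approx0.574$; see
  \cite{LS2}. The preprint of \cite{S} defines $I_0$ by the same
  integral, but misprints $2^{3/2}$ as $4^{5/4}$ in the closed form. We
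  use only the integral.}
  \begin{equation}\label{eq:I0}
    I_0=(2/\pi)^{3/4}\int_0^\infty\lambda(t)\id t,\qquad
    \lambda(t)=1+t^4-t^2\sqrt{t^4+2}.
  \end{equation}
\end{thm}

In the two-component gas each particle has a position $x_i\in\R^3$ and a
charge $e_i=\pm1$. Let $E^{(2)}(N)$ be the bottom of the spectrum of
$$
H^{(2)}_N=\sum_{i=1}^N-\tfrac12\Delta_i+\sum_{i<j}\frac{e_ie_j}{|x_i-x_j|}
$$
on the symmetric functions in $L^2((\R^3\times\{1,-1\})^N)$.

\begin{thm}[Dyson's formula]\label{thm:dyson}
  We have $\lim_{N\to\infty}N^{-7/5}E^{(2)}(N)=-A$, where
  \begin{equation}\label{eq:A}
    -A=\inf\Bigl\{\tfrac12\int|\nabla\Phi|^2-I_0\int\Phi^{5/2}\ :\
    0\le\Phi\in H^1(\R^3),\ \int\Phi^2=1\Bigr\}.
  \end{equation}
\end{thm}

Exactly as in \cite{S}, the lower bounds
$$
\liminf_{\rho\to\infty}\rho^{-5/4}e(\rho)\ge-I_0,\qquad
\liminf_{N\to\infty}N^{-7/5}E^{(2)}(N)\ge-A
$$
are quoted from \cite{LS} and \cite{LS2}, respectively. Our proof of the
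upper bounds uses neither these nor any other many-body result.

The proof in \cite{S}, which the expositions \cite[Sect.~10.5]{LSSY} and
\cite{S2} follow, uses a displaced quasi-free state in Fock space. Its
one-particle density matrix $\gamma$ is a phase space integral of coherent
states. The energy contains $\sqrt{\gamma(\gamma+1)}$, which is estimated
by operator concavity and an operator Berezin--Lieb inequality.
Convolution estimates and a bound on exchange terms follow. Finally the
particle number has to be fixed. This is done with the $N^{7/5}$ lower
bound for two components, and with the equivalence of ensembles from
\cite{LN} for one component.

Three choices remove these steps.
\begin{enumerate}
\item We confine the excitations, but not the condensate, to cubes of side
  $R\nu^{-1/4}$, where $\nu$ is the local density and $R$ is fixed. Each
  cube carries a rescaled copy of one finite system. The terms neglected
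  in Bogolubov's theory are then small by scaling.
\item We prescribe orthonormal orbitals $\psi$ and bound the Coulomb energy
  of each in terms of its kinetic energy, by
  $D(u\psi)\ge4\pi(\int u\psi^2)^2/\|\nabla\psi\|^2$, where $u$ is the
  condensate. This Cauchy--Schwarz inequality replaces the semiclassical
  analysis, and it gives the sharp constant.
\item Each cube holds a bounded number of excited particles. We can
  therefore put all the remaining particles in the condensate and work at
  fixed $N$ throughout.
\end{enumerate}
We do not track rates of convergence. They are not part of the theorems,
although the proof in \cite{S} does produce some, such as a relative error
$O(\rho^{-1/12})$ in the upper bound on $e(\rho)$.

Several ingredients are borrowed. Our pair amplitudes are truncations of
Bogolubov's, and orbitals that are odd in the charge are used in
\cite{Dyson,S}. Pair states with fixed particle number go back to
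Girardeau and Arnowitt \cite{GA}, and Girardeau \cite{G} applied them to a
periodic version of the one-component gas. Completing a truncated
excitation vector by condensate particles is the device of Lewin, Nam,
Serfaty and Solovej \cite{LNSS}. They treat mean-field systems, and point
out that this is easier than projecting a Fock space state as in \cite{S}.
Counting states by Dirichlet cubes is Weyl's classical method, and
localization near the scale $\rho^{-1/4}$ is central to the lower bounds
\cite{LS,LS2}. Our contribution is the combination 1--3.

Sect.~\ref{sec:trial} constructs the trial state and bounds its energy.
Sects.~\ref{sec:two} and~\ref{sec:one} choose the condensate and the cubes
for the two gases. Appendix~\ref{sec:app} contains the two standard
inequalities for $D$ that we need.

\section{The trial state construction}\label{sec:trial}

\subsection{The excitations in one cube}

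An \emph{occupation law} is a probability distribution $w$ on
$\{0,2,4,\ldots\}$. Put
$$
\mu(w)=\sum_m m\,w(m),\qquad
\kappa(w)=\sum_m\sqrt{(m+1)(m+2)\,w(m)\,w(m+2)},
$$
and, for $p>0$,
$$
\cE_p(w)=\frac{p^2}{2}\mu(w)-\frac{4\pi}{p^2}\bigl(\kappa(w)-\mu(w)\bigr).
$$
This is Bogolubov's energy for one mode of momentum $p$ at density one.
Throughout, $\|\cdot\|$ is the $L^2$ norm.

\begin{lm}\label{lm:cell}
  Let $0<I<I_0$. There exist $R\ge1$, bounded real orthonormal functions
  $\chi_1,\ldots,\chi_K\in H^1_0((0,R)^3)$ with $\int\chi_k=0$, numbers
  $p_k\ge\|\nabla\chi_k\|$, and finitely supported occupation laws $w_k$
  with $\kappa(w_k)>\mu(w_k)$, such that
  \begin{equation}\label{eq:cell}
    \sum_{k=1}^K\cE_{p_k}(w_k)<-IR^3 .
  \end{equation}
\end{lm}

\begin{proof}
  Given $p>0$, let $t=(8\pi)^{-1/4}p$ and $\lambda=\lambda(t)$. Then
  $0<\lambda<1$ and $\lambda+\lambda^{-1}=2(1+t^4)$. Define an
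  exponentially decaying occupation law by
  $$
  (m+2)\,w(m+2)=\lambda^2(m+1)\,w(m).
  $$
  Summing over $m$ gives $\mu=\lambda^2(\mu+1)$, and inserting the
  recursion in $\kappa$ gives $\kappa=\lambda(\mu+1)$. Thus
  $\mu=\lambda^2/(1-\lambda^2)<\kappa=\lambda/(1-\lambda^2)$, and
  $$
  \cE_p(w)=\frac{4\pi}{p^2}\bigl((1+t^4)\mu-\kappa\bigr)=-G(p),\qquad
  G(p):=\frac{2\pi}{p^2}\,\lambda\bigl((8\pi)^{-1/4}p\bigr).
  $$
  In polar coordinates,
  $$
  \pi^{-3}\int_{(0,\infty)^3}G(|q|)\id q
  =\pi^{-1}(8\pi)^{1/4}\int_0^\infty\lambda(t)\id t=I_0 .
  $$
  Choose $\delta>0$ so that the region $\delta\le|q|\le\delta^{-1}$
  contributes more than $I$ to the left side.

  The Dirichlet eigenvalues of $-\Delta$ on $(0,R)^3$ are the numbers
  $|q|^2$ with $q\in(\pi/R)\{1,2,\ldots\}^3$. Let $p_1\le\cdots\le p_K$
  list, with multiplicity, the values of $|q|$ in $[\delta,\delta^{-1}]$.
  Let $v_1,\ldots,v_K$ be the corresponding real orthonormal
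  eigenfunctions, which are products of sines. For large $R$, convergence
  of Riemann sums gives $R^{-3}\sum_kG(p_k)>I$, and the lowest
  eigenfunction $v_0$ has eigenvalue $3\pi^2/R^2<\delta^2$. Fix such an
  $R$.

  Choose successively a unit vector $\chi_k$ in the real span of
  $v_0,\ldots,v_k$ that is orthogonal to $1,\chi_1,\ldots,\chi_{k-1}$.
  This is possible since we impose $k$ linear conditions in dimension
  $k+1$. Then $\int\chi_k=0$ and $\|\nabla\chi_k\|\le p_k$.

  The laws constructed above for $p=p_1,\ldots,p_K$ satisfy
  (\ref{eq:cell}) and $\kappa>\mu$. These finitely many strict
  inequalities persist when the laws are cut off at a sufficiently large
  $m$ and normalized again.
\end{proof}

We now fix $I$ and the objects in Lemma~\ref{lm:cell}, and extend the
$\chi_k$ by zero. The letter $C$ denotes constants that depend only on these
objects. We also set
\begin{equation}\label{eq:C0}
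  M=\sum_{k=1}^K\max\supp w_k,\qquad
  C_0=M^2+M\max_k\frac{\kappa(w_k)}{\kappa(w_k)-\mu(w_k)}\ \ge\ M^2+M .
\end{equation}

\subsection{The $N$-particle state}

We treat both gases at once by writing $z=(x,e)$ for the one-particle
variable. For one component, $e=1$. For two components, $e=\pm1$, and we
normalize the measure $\id z$ so that it averages over $e$.

A \emph{cell of density} $\nu_Q>0$ is a cube
$Q=x_Q+(0,R\nu_Q^{-1/4})^3$. Let $u\ge0$ be a Lipschitz function of
compact support on $\R^3$ with $\|u\|=1$. Suppose we are given $J\ge1$
disjoint cells such that
\begin{equation}\label{eq:admissible}
  (N-C_0J)\,u^2\ge\nu_Q\quad\hbox{on each cell }Q.
\end{equation}
In particular $N>C_0J$. For one component we assume in addition that $u$
vanishes outside $\Lambda$ and is constant on each cell.

Number the pairs $(Q,k)$ by $j=1,\ldots,JK$ and put
$$
\psi_j(x)=\nu_Q^{3/8}\chi_k\bigl(\nu_Q^{1/4}(x-x_Q)\bigr).
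$$
For $j=(Q,k)$ we write $w_j,\mu_j,\kappa_j$ for
$w_k,\mu(w_k),\kappa(w_k)$. The orbitals
$$
\varphi_0(z)=u(x),\qquad \varphi_j(z)=e\,\psi_j(x)\quad(j\ge1)
$$
are orthonormal. Indeed, $\varphi_j\perp\varphi_0$ for two components
because $\varphi_j$ is odd in $e$, and for one component because
$\int\chi_k=0$. Let $a_j$ be the annihilation operator of $\varphi_j$, and
let $|m_0,m_1,\ldots,m_{JK}\rangle$ be the usual normalized symmetric state
with $m_j$ particles in $\varphi_j$.

\begin{defi}[Trial state]
  With $m_0=N-\sum_{j\ge1}m_j$, let
  \begin{equation}\label{eq:Psi}
    \Psi=\sum_{m_1,\ldots,m_{JK}}\ \prod_{j\ge1}
    \Bigl((-1)^{m_j/2}\sqrt{w_j(m_j)}\Bigr)\,
    |m_0,m_1,\ldots,m_{JK}\rangle ,
  \end{equation}
  where each $m_j$, $j\ge1$, runs over $\supp w_j$.
\end{defi}

The sum is finite, and in every term
\begin{equation}\label{eq:m0}
  0<N-MJ\le m_0\le N .
\end{equation}
So $\Psi$ is a normalized $N$-boson state in the form domain of the
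Hamiltonian. Expectations in $\Psi$ are written $\langle\,\cdot\,\rangle$.
Two properties can be read off from (\ref{eq:Psi}).
\begin{itemize}
\item \emph{Independence.} The occupation numbers $m_j=a_j^*a_j$, $j\ge1$,
  are independent random variables with laws $w_j$.
\item \emph{Parity.} A product of creation and annihilation operators has
  expectation zero unless every index $j\ge1$ occurs an even number of
  times.
\end{itemize}
By parity, $\langle a_i^*a_j\rangle=0$ for $i\ne j$. The particle density
of $\Psi$ is therefore
\begin{equation}\label{eq:n}
  n=\langle m_0\rangle u^2+\sigma,\qquad\sigma=\sum_{j\ge1}\mu_j\psi_j^2 .
\end{equation}

\begin{prop}[Energy of the trial state]\label{prop:energy}
  Under the assumptions above, for two components and one component
  respectively,
  \begin{align}
    \langle H^{(2)}_N\rangle&\le\frac N2\|\nabla u\|^2
    -I\sum_Q\nu_Q^{5/4}|Q|,\label{eq:E2}\\
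    \langle H^{(1)}_N\rangle&\le\frac N2\|\nabla u\|^2
    -I\sum_Q\nu_Q^{5/4}|Q|
    +\tfrac12D(n-\rho\one_\Lambda)+C\sum_Q\nu_Q|Q| .\label{eq:E1}
  \end{align}
\end{prop}

\begin{proof}
  \emph{Step 1: the energy identity.} All sums over $j$ are over $j\ge1$.
  By parity the kinetic energy is
  \begin{equation}\label{eq:kin}
    \tfrac12\langle m_0\rangle\|\nabla u\|^2
    +\tfrac12\sum_j\mu_j\|\nabla\psi_j\|^2 .
  \end{equation}
  On states built from our orbitals, the operator that annihilates a
  particle at $z$ is $a(z)=u(x)a_0+e\,b(x)$, where
  $b(x)=\sum_j\psi_j(x)a_j$. With $z'=(y,e')$,
  $$
  a(z)a(z')=u(x)u(y)a_0^2
  +a_0\bigl(e'u(x)b(y)+e\,u(y)b(x)\bigr)+ee'\,b(x)b(y).
  $$
  Apply this to $\Psi$. By parity the middle vector is orthogonal to the
  other two, and the pair density is
  $$
  \|a(z)a(z')\Psi\|^2=S(x,y)+2ee'\sum_j\beta_j\,(u\psi_j)(x)\,(u\psi_j)(y).
  $$
  Here $\beta_j=\langle m_0m_j\rangle+\langle(a_0^*)^2a_j^2\rangle$, which
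  is real, and
  \begin{align}
    S(x,y)={}&\langle m_0(m_0-1)\rangle u(x)^2u(y)^2+\|b(x)b(y)\Psi\|^2
    \nonumber\\
    &+\sum_j\langle m_0m_j\rangle
    \bigl(u(x)^2\psi_j(y)^2+\psi_j(x)^2u(y)^2\bigr).\label{eq:S}
  \end{align}
  Integrating against $\frac12ee'|x-y|^{-1}$, we find that the interaction
  energy of the particles is
  \begin{equation}\label{eq:int}
    \sum_j\beta_jD(u\psi_j)+\frac12\iint\frac{ee'\,S(x,y)}{|x-y|}\id z\id z'.
  \end{equation}

  \emph{Step 2: the pairing energy.} The operator $(a_0^*)^2a_j^2$ moves
  two particles from $\varphi_j$ to $\varphi_0$, with the factor
  $\sqrt{(m_0+1)(m_0+2)}\sqrt{m_j(m_j-1)}$. The coefficients in
  (\ref{eq:Psi}) that it connects have opposite signs. Hence (\ref{eq:m0})
  gives $\langle(a_0^*)^2a_j^2\rangle\le-(N-MJ)\kappa_j$, and by
  (\ref{eq:C0})
  $$
  \beta_j\le N\mu_j-(N-MJ)\kappa_j\le-(N-C_0J)(\kappa_j-\mu_j).
  $$
  For $j=(Q,k)$ we have $\|\nabla\psi_j\|^2\le\nu_Q^{1/2}p_k^2$. So
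  Lemma~\ref{lm:D}(a) and (\ref{eq:admissible}) give
  $$
  (N-C_0J)\,D(u\psi_j)\ge
  \frac{4\pi(N-C_0J)\bigl(\int u\psi_j^2\bigr)^2}{\|\nabla\psi_j\|^2}
  \ge\frac{4\pi\nu_Q^{1/2}}{p_k^2}.
  $$
  Since $\kappa_j>\mu_j$ and $|Q|=R^3\nu_Q^{-3/4}$, we conclude from
  (\ref{eq:cell}) that
  \begin{equation}\label{eq:pair}
    \sum_j\Bigl(\tfrac12\mu_j\|\nabla\psi_j\|^2+\beta_jD(u\psi_j)\Bigr)
    \le\sum_Q\nu_Q^{1/2}\sum_k\cE_{p_k}(w_k)\le-I\sum_Q\nu_Q^{5/4}|Q| .
  \end{equation}
  For two components the last term of (\ref{eq:int}) vanishes, because $S$
  does not depend on the charges. Thus (\ref{eq:kin}), (\ref{eq:int}) and
  (\ref{eq:pair}) prove (\ref{eq:E2}).

  \emph{Step 3: the term $S$ for one component.} We claim that
  \begin{equation}\label{eq:Sbound}
    S(x,y)\le n(x)n(y)+C\sum_Q\nu_Q^{3/2}\one_Q(x)\one_Q(y).
  \end{equation}
  The cells are independent and each holds at most $M$ excited particles.
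  Hence $\Var m_0\le M^2J\le N-MJ\le\langle m_0\rangle$, and
  \begin{align*}
    \langle m_0(m_0-1)\rangle&=\langle m_0\rangle^2+\Var m_0
    -\langle m_0\rangle\le\langle m_0\rangle^2,\\
    \langle m_0m_j\rangle&=\langle m_0\rangle\mu_j-\Var m_j
    \le\langle m_0\rangle\mu_j .
  \end{align*}
  If no cell contains both $x$ and $y$, then $b(x)$ and $b(y)$ involve
  disjoint sets of indices. Parity and independence then give
  $\|b(x)b(y)\Psi\|^2=\sigma(x)\sigma(y)$. If $x,y\in Q$, only the $K$
  orbitals of $Q$ are involved. They are bounded by $C\nu_Q^{3/8}$ and hold
  at most $M$ particles, so $\|b(x)b(y)\Psi\|^2\le C\nu_Q^{3/2}$. Inserting
  these facts in (\ref{eq:S}) gives (\ref{eq:Sbound}).

  By scaling, $D(\one_Q)=C\nu_Q^{-1/2}|Q|$. The last term of (\ref{eq:int})
  is therefore at most $\frac12D(n)+C\sum_Q\nu_Q|Q|$. The two background
  terms of $H^{(1)}_N$ complete $\frac12D(n)$ to
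  $\frac12D(n-\rho\one_\Lambda)$, and (\ref{eq:E1}) follows.
\end{proof}

\section{The two-component charged Bose gas}\label{sec:two}

We prove the upper bound in Theorem~\ref{thm:dyson}. Let
$0\le\Phi\in C_c^\infty(\R^3)$ with $\|\Phi\|=1$. Take finitely many
disjoint open cubes $B_i$ and numbers $c_i$ with $0<c_i<\inf_{B_i}\Phi$.
Put
$$
u(x)=N^{3/10}\Phi(N^{1/5}x).
$$
A cell of density $N^{8/5}c_i^2$ has side $RN^{-2/5}c_i^{-1/2}$. Place
$\lfloor N^{1/5}|B_i|^{1/3}c_i^{1/2}/R\rfloor^3$ disjoint such cells in the
cube $N^{-1/5}B_i$. As $N\to\infty$ they fill a fraction $1-o(1)$ of it,
and the total number of cells is $J=O(N^{3/5})$. On $N^{-1/5}B_i$ we have
$$
(N-C_0J)u^2\ge(1-o(1))N^{8/5}\bigl(\inf_{B_i}\Phi\bigr)^2,
$$
so (\ref{eq:admissible}) holds for all large $N$. Now (\ref{eq:E2}) gives
$$
\limsup_{N\to\infty}N^{-7/5}E^{(2)}(N)\le
\tfrac12\int|\nabla\Phi|^2-I\sum_ic_i^{5/2}|B_i| .
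$$
The left side does not depend on $I$, $B_i$, $c_i$ or $\Phi$. By taking
lower Riemann sums we can bring the last sum arbitrarily close to
$\int\Phi^{5/2}$. We then let $I\uparrow I_0$.

Finally, the functional in (\ref{eq:A}) is continuous in the $H^1$ norm by
Sobolev's inequality. Cutting off, mollifying and normalizing shows that
its infimum over our functions $\Phi$ is $-A$. Hence
$\limsup_{N\to\infty}N^{-7/5}E^{(2)}(N)\le-A$. \qed

\section{The one-component charged Bose gas}\label{sec:one}

We prove the upper bound in Theorem~\ref{thm:foldy}. Fix $\rho$ so large
that $\nu_*=\rho-C_0\rho^{3/4}$ is positive, and let $N=\rho L^3$ with $L$
large. Put $r=L^{-1/3}$, $\Lambda'=[r,L-r]^3$ and
$$
u(x)=u_*\min\{1,\ r^{-1}\dist(x,\R^3\setminus\Lambda)\},
$$
where $u_*>0$ is chosen so that $\|u\|=1$. For large $L$ we have
$L^{-3}\le u_*^2\le(L-2r)^{-3}\le2L^{-3}$. The layer
$\Lambda\setminus\Lambda'$ has volume at most $6rL^2$, so
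\begin{equation}\label{eq:ukin}
  N\|\nabla u\|^2\le12\rho L^2/r .
\end{equation}

Divide $\Lambda'$ into $J=\lfloor(L-2r)\nu_*^{1/4}/R\rfloor^3$ congruent
cubes. They are cells of a common density $\nu\le\nu_*$, and $\nu\to\nu_*$
as $L\to\infty$. Since $J\le\rho^{3/4}L^3$, we have
$(N-C_0J)u_*^2\ge\nu_*\ge\nu$. Thus (\ref{eq:admissible}) holds and
(\ref{eq:E1}) applies.

It remains to estimate $D(n-\rho\one_\Lambda)$. The function $\sigma$ in
(\ref{eq:n}) satisfies $0\le\sigma\le C\nu^{3/4}$ and has the same average
$\bar\sigma$ on every cell. Write $n-\rho\one_\Lambda=f+g$ with
$$
f=\sigma-\bar\sigma\one_{\Lambda'},\qquad
g=\langle m_0\rangle u^2+\bar\sigma\one_{\Lambda'}-\rho\one_\Lambda .
$$
Since $f$ has integral zero on each cell, Lemma~\ref{lm:D}(b) gives
\begin{equation}\label{eq:f}
  D(f)\le C\nu^{-1/2}\nu^{3/2}L^3\le C\rho L^3 .
\end{equation}

The function $g$ has integral zero, because $\int n=N=\rho L^3$. It
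satisfies $|g|\le\rho$ on the layer and is constant on $\Lambda'$. It
follows that $|g|\le12\rho r/L$ on $\Lambda'$ and that
$\int|g|\le12\rho rL^2$. Uniformly in $x$, the integral of $|x-y|^{-1}$ is
at most $CL^2$ over $\Lambda$ and at most $CL$ over a planar square of side
$L$. It is thus at most $CrL$ over the layer, which is covered by six slabs
of thickness $r$. Consequently
\begin{equation}\label{eq:g}
  D(g)\le\Bigl(\int|g|\Bigr)\sup_x\int\frac{|g(y)|}{|x-y|}\id y
  \le C\rho^2r^2L^3 .
\end{equation}

We insert (\ref{eq:ukin})--(\ref{eq:g}) in (\ref{eq:E1}), using
$\frac12D(f+g)\le D(f)+D(g)$, and obtain
$$
L^{-3}E^{(1)}(N)\le-I\nu^{5/4}(1-2r/L)^3+C\rho+\frac{6\rho}{rL}+C\rho^2r^2 .
$$
As $L\to\infty$ the last two terms tend to zero, so
$$
e(\rho)\le-I\bigl(\rho-C_0\rho^{3/4}\bigr)^{5/4}+C\rho .
$$
The constants do not depend on $\rho$. Hence
$\limsup_{\rho\to\infty}\rho^{-5/4}e(\rho)\le-I$, and we let
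$I\uparrow I_0$. \qed

\appendix
\section{Two inequalities for the Coulomb energy}\label{sec:app}

\begin{lm}\label{lm:D}
  Let $f$ be real, bounded and of compact support. Then $D(f)\ge0$, and
  the following hold.
  \begin{itemize}
  \item[\rm(a)] For every real $\psi\in H^1(\R^3)$ we have
    $4\pi\bigl(\int f\psi\bigr)^2\le D(f)\|\nabla\psi\|^2$.
  \item[\rm(b)] If $f$ vanishes almost everywhere outside a finite union
    of disjoint cubes of side $\ell$, and has integral zero on each of
    them, then $D(f)\le(4/\pi)\ell^2\|f\|^2$.
  \end{itemize}
\end{lm}

\begin{proof}
  The potential $U=|x|^{-1}*f$ satisfies $-\Delta U=4\pi f$, with
  $U=O(|x|^{-1})$ and $\nabla U=O(|x|^{-2})$ at infinity. Integration by
  parts gives
  $$
  \|\nabla U\|^2=4\pi D(f),\qquad
  4\pi\int f\psi=\int\nabla U\cdot\nabla\psi .
  $$
  So $D(f)\ge0$, and (a) is the Cauchy--Schwarz inequality. For (b), let
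  $U_Q$ be the average of $U$ over the cube $Q$. Poincar\'e's inequality
  $\int_Q|U-U_Q|^2\le(\ell/\pi)^2\int_Q|\nabla U|^2$ yields
  \[
  D(f)=\sum_Q\int_Qf\,(U-U_Q)\le\frac\ell\pi\|f\|\,\|\nabla U\|
  =\frac\ell\pi\|f\|\sqrt{4\pi D(f)} .\qedhere
  \]
\end{proof}

\end{document}
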